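\documentclass[prd,aps,amsfonts,amssymb,amsmath,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Energy density induced by neutrino mixing in the expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum condensate induced by the mixing of any number of neutrinos is shown to redshift as a free gas, with a relative error bounded independently of the momentum cut-off. The part of its energy density which would signal dark energy stays finite when the cut-off is removed. This part is computed: it has the wrong sign for dark energy and vanishes at late times.
\end{abstract}

\maketitle

\section{Introduction}

In the Quantum Field Theory (QFT) of neutrino mixing, the vacuum of the flavor fields is a condensate of massive neutrino-antineutrino pairs \cite{BV95}--\cite{BCV02}. Capolupo, Capozziello and Vitiello \cite{CCV}, following Ref.\cite{BCCCV}, proposed that this condensate is the dark energy. For two flavors in Minkowski space they found $w=p/\rho\simeq1/3$ at large momentum cut-off $K$, and they argued that $w=-1$ today. They matched the observed density with $K$ of the order of the neutrino masses, and left the choice of $K$ as an open problem.

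Other equations of state have been found since then. In Ref.\cite{MST09} it was observed that $w=-1$ had not been proved, and $w>-1/3$ was obtained in a model of space-time foam. A vanishing pressure was found in flat space \cite{MST11,Cap16}. The closest work to ours is Ref.\cite{CCQ}, where the two-flavor energy-momentum tensor in a flat Friedmann universe is expressed through mode functions, shown to be conserved, and found to be consistent with dust in de Sitter space. The most recent papers take the condensate to be cold dark matter, with a density fixed by a cut-off \cite{CCPQ,Halo}.

Here we determine the evolution of the condensate for any number of Dirac or Majorana neutrinos, any mixing matrix, any cut-off and a general expansion law. We obtain two main results.

The first is Eq.(\ref{main1}). The energy density equals that of a free gas up to an explicit relative error, of the order of the Hubble rate over the neutrino mass scales, which is {\it uniform in the cut-off}. The averaged $w$ therefore lies between $0$ and $1/3$, up to a correspondingly small error. This proves, in curved space-time, the early behavior proposed in Ref.\cite{CCV}, and it excludes the late behavior proposed there.

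The second is given by Eqs.(\ref{div})--(\ref{main2}). The ultraviolet divergences scale exactly as $a^{-4}$ and $a^{-2}$, with $a$ the scale factor. The dark energy question can then be answered {\it with no cut-off}, in terms of the masses and the mixing matrix, and no cosmological constant is induced. We also show that the condensate cannot be the cosmological cold dark matter.

The underlying ideas have a long history. The adiabatic invariance of the particle number is due to Parker \cite{Parker}, and general bounds on Bogoliubov coefficients are studied in Ref.\cite{BoVi}. The passage from radiation to dust was found in Ref.\cite{ACM} for the zero-point energy of a scalar field with a comoving cut-off. Divergences caused by the initial state are discussed in Refs.\cite{Init}. The new points are the uniform bound for the flavor vacuum and the removal of its cut-off.

Sect.II contains the exact energy-momentum tensor of the condensate. Its evolution and its ultraviolet limit are derived in Sect.III, and Sect.IV is a summary.

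\section{Neutrino mixing in the expanding universe}

We take $N$ free Dirac fields $\nu_i$ with masses $m_i\geq0$; the Majorana case is treated at the end of this Section. The flavor fields are
\be
\nu_\sigma=\sum_i U_{\sigma i}\,\nu_i\,,\qquad W_{\sigma i}\equiv|U_{\sigma i}|^2\,,\qquad \sum_\sigma W_{\sigma i}=\sum_i W_{\sigma i}=1\,,
\ee
with $U$ unitary. The metric is $ds^2=dt^2-a^2(t)\,d{\bf x}^2$. We denote by $t_0$ the time at which the flavor vacuum is defined, and set $a(t_0)=1$. We assume that $a$ is smooth and $H=\dot a/a>0$ for $t\geq t_0$. No field equation is imposed on $a(t)$, so it may include the back-reaction of the condensate.

For given comoving momentum ${\bf k}$ and helicity $r$, the field $a^{3/2}\nu_i$ reduces, in a mass independent spinor basis, to a doublet $\psi_i$. The Dirac equation becomes $i\dot\psi_i=h_i\psi_i$ \cite{Parker,CCQ}, with
\be\label{h}
h_i=\frac ka\,\tau_1+m_i\tau_3=\frac{\Omega_i}{a}\,{\bf e}_i\cdot\boldsymbol{\tau}\,,\qquad
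\Omega_i=\sqrt{k^2+m_i^2a^2}\,,\qquad
{\bf e}_i=\frac{(k,0,m_ia)}{\Omega_i}\equiv(\cos\phi_i,0,\sin\phi_i)\,.
\ee
Here $\boldsymbol{\tau}$ are the Pauli matrices. In a homogeneous and isotropic state, with $(\Gamma_i)_{\alpha\beta}=\langle\psi^\dag_{i\beta}\psi_{i\alpha}\rangle$, the energy density and the pressure before any subtraction are
\be\label{T}
\rho=\frac1{a^3}\sum_{i,r}\int\frac{d^3{\bf k}}{(2\pi)^3}\,{\rm tr}\,(h_i\Gamma_i)\,,\qquad
p=\frac1{3a^4}\sum_{i,r}\int\frac{d^3{\bf k}}{(2\pi)^3}\,k\,{\rm tr}\,(\tau_1\Gamma_i)\,.
\ee

In the mass vacuum the negative energy levels of $h_i(t_0)$ are filled, so that $\Gamma_i^{m}(t_0)=\frac12[1-{\bf e}_i(t_0)\cdot\boldsymbol{\tau}]$. In the flavor vacuum, at $t_0$, the flavor doublets are uncorrelated and each fills the negative energy level of a mass $\mu_\sigma$. The standard choice \cite{BV95,CCV} is $(\mu_e,\mu_\mu,\dots)=(m_1,m_2,\dots)$. We allow any $\mu_\sigma\geq0$, as in Ref.\cite{FHY}. From $\psi_i=\sum_\sigma U^*_{\sigma i}\psi_\sigma$ we get
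\be\label{Gf}
\Gamma^{f}_i(t_0)=\frac12\sum_\sigma W_{\sigma i}\,(1-{\bf e}_\sigma\cdot\boldsymbol{\tau})\,,\qquad
{\bf e}_\sigma=\frac{(k,0,\mu_\sigma)}{\omega_\sigma}\,,
\ee
where $\omega_\sigma=\sqrt{k^2+\mu_\sigma^2}$. We also write $\omega_i=\sqrt{k^2+m_i^2}$ and $\Delta_{\sigma i}=\mu_\sigma-m_i$.

The equation of motion $\dot\Gamma_i=-i[h_i,\Gamma_i]$ is linear. Hence, at all times,
\be\label{d}
\Gamma^f_i-\Gamma^m_i=\frac12\sum_\sigma W_{\sigma i}\,{\bf d}_{\sigma i}\cdot\boldsymbol{\tau}\,,\qquad
\dot{\bf d}_{\sigma i}=\frac{2\Omega_i}{a}\,{\bf e}_i\times{\bf d}_{\sigma i}\,,\qquad
{\bf d}_{\sigma i}(t_0)={\bf e}_i(t_0)-{\bf e}_\sigma\,.
\ee
The motion is a rotation, so the length of ${\bf d}_{\sigma i}$ is constant. It is twice the Bogoliubov coefficient of the mixing \cite{BV95}:
\be\label{V}
|{\bf d}_{\sigma i}|=2|V_{\sigma i}|\,,\qquad
|V_{\sigma i}|^2=\frac12\left(1-\frac{k^2+m_i\mu_\sigma}{\omega_i\omega_\sigma}\right).
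\ee
We shall need the inequalities
\be\label{dbound}
\frac{k\,|\Delta_{\sigma i}|}{\omega_i\omega_\sigma}\;\leq\;|{\bf d}_{\sigma i}|\;\leq\;\frac{|\Delta_{\sigma i}|}{k}\,.
\ee
The first follows from $|{\bf d}_{\sigma i}|\geq|{\bf e}_i(t_0)\times{\bf e}_\sigma|$. For the second, note that ${\bf e}_i(t_0)$ and ${\bf e}_\sigma$ are the projections on the unit ball of $(1,0,m_i/k)$ and $(1,0,\mu_\sigma/k)$, and that this projection does not increase distances. Expanding Eq.(\ref{V}) also gives $k|{\bf d}_{\sigma i}|\to|\Delta_{\sigma i}|$ for $k\to\infty$.

We omit the indices $\sigma,i$ when a single pair is considered. Let $Z$, $X$ and $Y$ be the components of ${\bf d}$ along ${\bf e}_i(t)$, $(-\sin\phi,0,\cos\phi)$ and $(0,1,0)$, respectively. Eq.(\ref{d}) takes a form familiar from pair creation \cite{GMM}:
\be\label{bloch}
DZ=gX\,,\qquad DX=Y-gZ\,,\qquad DY=-X\,,\qquad Z(t_0)=2|V|^2=\tfrac12|{\bf d}|^2\,,
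\ee
where
\be\label{g}
D=\frac{a}{2\Omega}\frac{d}{dt}\,,\qquad
g=D\phi=\frac{k\,m\,a\,\dot a}{2\Omega^3}=\frac{\dot a}{2k}\,\sin\phi\,\cos^2\phi\,.
\ee

As in Refs.\cite{CCV,CCQ}, the mixing contribution is the difference between the values of Eqs.(\ref{T}) in the two vacua. We regulate it with any weight $0\leq\chi(k)\leq1$ which vanishes for $k>K$. This amounts to using the state with two-point function $\chi\Gamma^f+(1-\chi)\Gamma^m$. Since ${\bf k}$ is conserved, a cut-off imposed on the state at $t_0$ is comoving. We obtain
\bea\label{rho}
\rho^{mix}&=&\frac1{\pi^2a^4}\sum_{\sigma,i}W_{\sigma i}\int_0^\infty dk\,k^2\chi\;\Omega_i\,Z_{\sigma i}\,,
\\ \label{p}
p^{mix}&=&\frac1{3\pi^2a^4}\sum_{\sigma,i}W_{\sigma i}\int_0^\infty dk\,k^3\chi\,\left(Z_{\sigma i}\cos\phi_i-X_{\sigma i}\sin\phi_i\right).
\eea
The bracket in Eq.(\ref{p}) is the Cartesian component $d_1$. We have $\Omega Z-kd_1=ma\,d_3$ and, by Eq.(\ref{d}), $d(\Omega Z)/dt=m\dot a\,d_3$. Therefore, for every $\chi$,
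\be\label{cons}
\dot\rho^{mix}+3H(\rho^{mix}+p^{mix})=0\,.
\ee

The flat case explains why both $w\simeq1/3$ and $w=0$ have been reported. For $a\equiv1$ we have $g=0$, so $Z$ is constant, and $X=-(k\Delta/\omega_i\omega_\sigma)\cos2\omega_i(t-t_0)$. Thus
\be\label{pflat}
p^{mix}=\frac1{3\pi^2}\sum_{\sigma,i}W_{\sigma i}\int_0^\infty dk\,k^4\chi\left[\frac{2|V_{\sigma i}|^2}{\omega_i}+\frac{m_i\Delta_{\sigma i}}{\omega_i^2\,\omega_\sigma}\cos2\omega_i(t-t_0)\right].
\ee
For two flavors, the first term is the pressure of Ref.\cite{CCV} (where $\pi$ appears in place of $\pi^2$). At $t=t_0$ the bracket equals $1/\omega_i-1/\omega_\sigma$, and for the standard $\mu_\sigma$ the sum vanishes. This is the result $p=0$ of Refs.\cite{MST11,Cap16,CCPQ}. It does not persist: by the Riemann-Lebesgue lemma the second term dies out and the first remains.

One could keep $p=0$ by replacing the state, at each $t$, with the flavor vacuum of that instant. Such a family of states does not solve the equations of motion. It satisfies Eq.(\ref{cons}) only if $\rho\propto a^{-3}$, whereas a fixed physical cut-off makes its $\rho$ constant. We therefore keep $t_0$ fixed, as in Ref.\cite{CCQ}.

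For Majorana neutrinos $U$ acts on the left-handed fields, whose components we call $c_{{\bf k}r}$. The doublet is $(c_{{\bf k}r},c^\dag_{-{\bf k}r})$. The kinetic term is diagonal on it and the mass term is off-diagonal, so a mass independent change of basis gives Eq.(\ref{h}) again. There is one doublet for each pair $\pm{\bf k}$, which halves $\rho^{mix}$ and $p^{mix}$. The two entries mix with $U$ and $U^*$, respectively. In Eq.(\ref{Gf}) the vector ${\bf e}_\sigma$ is then rotated about the first axis by $\pm\alpha_{\sigma i}$, with $\alpha_{\sigma i}=2\arg U_{\sigma i}$. In Eq.(\ref{V}), $m_i\mu_\sigma$ becomes $m_i\mu_\sigma\cos\alpha_{\sigma i}$, and Eq.(\ref{dbound}) holds, with the same proof, for $|\Delta_{\sigma i}|=|\mu_\sigma e^{i\alpha_{\sigma i}}-m_i|$. With these replacements, Eqs.(\ref{main1}) and (\ref{div})--(\ref{main2}) below cover the Majorana case as well.

\section{Neutrino condensate and dark energy}

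The observations require a component with $w\simeq-1$ and density about $2.5\times10^{-47}\,{\rm GeV}^4$ \cite{Planck}. To compare the condensate with it, we first bound the change of $Z$.

By Eqs.(\ref{bloch}), $\dot Z=-g\dot Y$. Integrating by parts and using $|Y|\leq|{\bf d}|$, we have
\be\label{ZV}
|Z(t)-Z(t_0)|\leq|{\bf d}|\;{\cal V}[g]\,,\qquad
{\cal V}[g]\equiv g(t_0)+g(t)+\int_{t_0}^t|\dot g|\,dt'\,.
\ee
For non-negative functions on $[t_0,t]$ one has $\sup v\leq{\cal V}[v]/2$ and ${\cal V}[uv]\leq{\cal V}[u]\sup v+{\cal V}[v]\sup u$. We apply this to Eq.(\ref{g}), with $v=\dot a$ and $u=\sin\phi\cos^2\phi$, and define
\be\label{calH}
{\cal H}(t)\equiv\tfrac12{\cal V}[\dot a]=H(t_0)+\int_{t_0}^t\max(\ddot a,0)\,dt'\,.
\ee
In a decelerating universe ${\cal H}=H(t_0)$.

The angle $\phi$ is non-decreasing in time, and $u$ has a single maximum on $0\leq\phi\leq\pi/2$. Hence ${\cal V}[u]=2\sup u$ and ${\cal V}[g]\leq(2{\cal H}/k)\sup u$. Moreover, $\sup u$ is at most $\cos^2\phi(t_0)$ and at most $\sin\phi(t)$. Therefore
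\be\label{Vg}
{\cal V}[g]\leq2{\cal H}\,\min\left(\frac{k}{\omega_i^2}\,,\;\frac{m_i\,a}{k\,\Omega_i}\right).
\ee

Now we divide Eq.(\ref{ZV}) by $Z(t_0)=|{\bf d}|^2/2$. We use the first entry of Eq.(\ref{Vg}), the lower bound in Eq.(\ref{dbound}) and the triangle inequality $\omega_\sigma\leq\omega_i+|\Delta|$. The powers of $k$ cancel:
\be\label{mode}
\left|\frac{Z(t)}{Z(t_0)}-1\right|\leq\frac{2{\cal V}[g]}{|{\bf d}|}\leq\frac{4{\cal H}\,\omega_\sigma}{|\Delta|\,\omega_i}
\leq4{\cal H}\left(\frac1{\Delta_{min}}+\frac1{m_{min}}\right)\equiv\epsilon\,.
\ee
Here $\Delta_{min}$ and $m_{min}$ are the smallest {\it non-zero} values of $|\Delta_{\sigma i}|$ and $m_i$. Pairs with $\Delta=0$ have ${\bf d}=0$, and pairs with $m_i=0$ have $g=0$, so for them $Z$ is exactly constant.

All the weights in Eq.(\ref{rho}) are non-negative. We thus arrive at the first result: {\it for every cut-off $\chi$, every mixing matrix and every $t\geq t_0$,}
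\be\label{main1}
|\rho^{mix}-\rho_{gas}|\leq\epsilon\,\rho_{gas}\,,\qquad
\rho_{gas}=\frac2{\pi^2a^4}\sum_i\int_0^\infty dk\,k^2\,n_i(k)\sqrt{k^2+m_i^2a^2}\,,\qquad
n_i=\chi\sum_\sigma W_{\sigma i}|V_{\sigma i}|^2\,.
\ee
The function $\rho_{gas}$ is the density of freely streaming neutrinos and antineutrinos with occupation numbers $n_i$.

In the standard cosmology $\dot a$ has grown by about $15\%$ since the acceleration began, so ${\cal H}<1.2\,H(t_0)$ up to the present. Take masses $(1,\,8.7,\,50)\times10^{-3}\,$eV, the standard $\mu_\sigma$, and any $t_0$ after neutrino decoupling, so that $H(t_0)\leq5\times10^{-16}\,$eV. Then $\epsilon<3\times10^{-12}$, whether $K$ is a neutrino mass or the Planck mass.

The equation of state follows. For the gas,
\be
3w_{gas}=\frac{\sum_i\int dk\,k^4\,n_i/\Omega_i}{\sum_i\int dk\,k^2\,n_i\,\Omega_i}\,,
\ee
which lies between $0$ and $1$ and does not increase with $a$. For a sharp cut-off, $w_{gas}\simeq1/3$ while $K\gg m_ia,\mu_\sigma$. If a massive level is populated, $w_{gas}\to0$ for $a\to\infty$, in agreement with the dust behavior of Ref.\cite{CCQ}.

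Let $\bar w$ be the average of the exact ratio $p^{mix}/\rho^{mix}$ with respect to $\ln a$, between $t_1$ and $t_2$, and let $L=\ln(a_2/a_1)$. Eq.(\ref{cons}) gives $\bar w=-1-(3L)^{-1}\ln(\rho^{mix}_2/\rho^{mix}_1)$, and the same relation holds for the gas. If $\epsilon=\epsilon(t_2)<1$, Eq.(\ref{main1}) then implies
\be\label{wbar}
|\bar w-\bar w_{gas}|\leq\frac1{3L}\ln\frac{1+\epsilon}{1-\epsilon}\,,\qquad0\leq\bar w_{gas}\leq\frac13\,.
\ee
In particular, the condition $\bar w\leq-1/3$ can hold over at most $\ln[(1+\epsilon)/(1-\epsilon)]\simeq2\epsilon$ e-folds. The quantity identified with a cosmological constant in Ref.\cite{CCV} is, apart from the prefactor, the trace $\rho_{gas}-3p_{gas}$ at $a=1$. It was obtained by dropping the derivative terms of the energy-momentum tensor, and Eq.(\ref{wbar}) shows that they cannot be dropped.

We now remove the cut-off. For $\chi\to1$ both $\rho_{gas}$ and the error in Eq.(\ref{main1}) diverge as $K^2$, so a cosmological constant could still hide in that error. To isolate it we set $x=a^2$, denote $d/dx$ by a prime, and define
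\be\label{lambda}
\lambda=\frac12\int dx\,f(x)\,\left(a^4\rho^{mix}\right)''\,,\qquad f(x)=\frac1{a_c^2}\,\hat f\!\left(\frac{x}{a_c^2}\right).
\ee
Here $\hat f\geq0$ is a fixed smooth function with unit integral and compact support in $(1,2)$, and $a_c\geq1$ selects the epoch. For a fluid with constant $w$,
\be
\tfrac12\,(a^4\rho)''=\tfrac18\,(9w^2-1)\,\rho\,.
\ee
Thus $\lambda$ returns the value of a cosmological constant, and it is positive for any such fluid with $\rho>0$ and $w<-1/3$. It is negative for dust, and it vanishes on terms proportional to $a^{-4}$ or $a^{-2}$.

One integration by parts and $\Omega''=-m^4/4\Omega^3$ give, for each mode in Eq.(\ref{rho}),
\be\label{split}
\frac12\int dx\,f\,(\Omega Z)''=-\frac{m^4}{8}\int dx\,\frac{f\,Z}{\Omega^3}+\frac J2\,,\qquad
J=\int dx\,(f\Omega'-f'\Omega)\,Z'\,.
\ee
Let $b=(f\Omega'-f'\Omega)\,g$ and $d\vartheta=2\Omega\,dt/a$, so that $D=d/d\vartheta$ and $J=\int d\vartheta\,bX$. We use in turn $X=-DY$, $Y=DX+gZ$ and again $X=-DY$, integrating by parts each time. There are no boundary terms, and
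\be\label{J}
J=\int d\vartheta\,(Db)\,Y=\int d\vartheta\left[(Db)\,gZ-(D^2b)\,X\right]=\int d\vartheta\left[(Db)\,gZ-(D^3b)\,Y\right].
\ee

To estimate $J$, put $\partial=d/d\ln a$, so that $D=(\dot a/2\Omega)\,\partial$ and $d\vartheta\,D=d\ln a\;\partial$. Let $C_0$ be such that
\be\label{C0}
|\partial^n\dot a|\leq C_0\,\dot a\,,\qquad n=1,2,3\,,\qquad a_c^2\leq x\leq2a_c^2\,.
\ee
Such a constant always exists. For a universe of radiation, matter and a cosmological constant it can be chosen independent of $a_c$. Below, $C$ denotes constants which depend only on $C_0$ and $\hat f$.

Since $\partial\Omega=\Omega\sin^2\phi$ and $\partial\sin^2\phi=2\sin^2\phi\cos^2\phi$, the derivatives of any power of $\Omega$ are bounded by a constant times that power, uniformly in $k$ and $m$. Likewise, $f$ and $f'$ are bounded, with their $\partial$ derivatives, by $C/a^2$ and $C/a^4$, and $\Omega'=\Omega\sin^2\phi/2a^2$. From Eq.(\ref{g}) we then get
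\be
|\partial^nb|\leq C\,\frac{k\,m\,\dot a}{a^3\,\Omega^2}\quad(0\leq n\leq3)\,,\qquad
|\partial D^2b|\leq C\,\frac{k\,m\,\dot a^3}{a^3\,\Omega^4}\,.
\ee
On the support of $f$ the quantities $a$, $H$ and $\Omega$ vary by bounded factors, so in the bounds we may evaluate them at $a_c$. Eq.(\ref{J}) gives
\be\label{Jbound}
|J|\leq C\left(\frac{k^2m^2H^2}{\Omega^5}\,\sup|Z|+\frac{k\,m\,H^3}{\Omega^4}\,|{\bf d}|\right),
\ee
where the supremum is over the support of $f$.

Massless fields do not contribute to Eq.(\ref{split}). For the others we use $|Z|\leq|{\bf d}|\leq|\Delta|/k$. The integrand of $\lambda$, namely $k^2\chi/\pi^2$ times Eq.(\ref{split}), is then bounded by
\be\label{dom}
C\,|\Delta|\left(\frac{m^4k}{\Omega^3}+\frac{m^2H^2k^3}{\Omega^5}+\frac{mH^3k^2}{\Omega^4}\right).
\ee
This bound does not depend on $\chi$, and it is integrable, since
\be
\int_0^\infty\frac{k\,dk}{\Omega^3}=\frac1{ma}\,,\qquad
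\int_0^\infty\frac{k^3\,dk}{\Omega^5}=\frac2{3ma}\,,\qquad
\int_0^\infty\frac{k^2\,dk}{\Omega^4}=\frac\pi{4ma}\,.
\ee
By dominated convergence, {\it $\lambda$ has a finite limit when $\chi\to1$ pointwise, and the limit does not depend on the shape of the cut-off}. No smallness of $H$ has been assumed.

The same argument applies to any smooth $f$ with compact support in $x>1$. Choose two test functions $\eta_0,\eta_1$ with $\int dx\,\eta_j\,x^l=\delta_{jl}$ for $j,l=0,1$, and set $A_\chi=\int dx\,\eta_0\,a^4\rho^{mix}$ and $B_\chi=\int dx\,\eta_1\,a^4\rho^{mix}$. Every test function is a combination of $\eta_0$, $\eta_1$ and some $f''$. The function $a^4\rho^{mix}-A_\chi-B_\chi x$ gives zero on the first two and a convergent result on the third. Hence, in the sense of distributions for $t>t_0$,
\be\label{div}
\rho^{mix}-\frac{A_\chi}{a^4}-\frac{B_\chi}{a^2}\;\longrightarrow\;\rho_{fin}\qquad(\chi\to1)\,,
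\ee
with $\rho_{fin}$ independent of the regulator. All the divergences are contained in two constants, and neither of them is a cosmological constant.

The finite part does not contain one either. Integrating Eq.(\ref{dom}) we get, with or without a cut-off,
\be\label{decay}
|\lambda|\leq\frac{C}{a_c}\sum_{\sigma,i}W_{\sigma i}\,|\Delta_{\sigma i}|\,(m_i+H)^3\,.
\ee
Thus $\lambda\to0$ for $a_c\to\infty$ whenever $H$ and $C_0$ remain bounded, as they do in an eternal de Sitter phase.

When $\epsilon\leq1$ on the support of $f$, we can also compute $\lambda$. In the first term of Eq.(\ref{split}) we replace $Z$ by $2|V|^2$, with relative error at most $\epsilon$ by Eq.(\ref{mode}). In Eq.(\ref{Jbound}) we now have $|Z|\leq|{\bf d}|^2\leq|\Delta|^2/k^2$. Since $\int_0^\infty dk\,k^2/\Omega^5=1/(3m^2a^2)$, its two terms contribute at most $CH^2|\Delta|^2/a_c^2$ and $CH^3|\Delta|/a_c$. The latter is bounded by the former, because $aH\leq{\cal H}\leq|\Delta|/4$. We obtain, {\it for every $\chi$ and also for $\chi\equiv1$,}
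\be\label{main2}
|\lambda-\lambda_0|\leq\epsilon\,|\lambda_0|+C\,\frac{H^2}{a_c^2}\sum_{\sigma,i}W_{\sigma i}|\Delta_{\sigma i}|^2\,,\qquad
\lambda_0=-\frac1{4\pi^2}\sum_im_i^4\int dx\,f(x)\int_0^\infty\frac{dk\;k^2\,n_i(k)}{(k^2+m_i^2x)^{3/2}}\,.
\ee

Note that $\lambda_0\leq0$. A positive $\lambda$ can therefore come only from the term proportional to $H^2$. Relative to the critical density $3M_P^2H^2$, with $M_P$ the reduced Planck mass, this term is at most of order $C\times10^{-58}$ for the masses used above.

With no cut-off, the late time form of $\lambda_0$ is elementary. We rescale $k=m_i\sqrt x\,y$ and recall that $k^2|V|^2$ is bounded by $|\Delta|^2/4$ and tends to it at large $k$. Dominated convergence gives
\be\label{late}
\lambda_0\simeq-\frac{\langle a^{-2}\rangle}{16\pi^2}\sum_{\sigma,i}|U_{\sigma i}|^2\,m_i^2\,|\Delta_{\sigma i}|^2\qquad(a_c\to\infty)\,,
\ee
where $\langle a^{-2}\rangle=\int dx\,f/x$. For two Dirac flavors with mixing angle $\theta$ and the standard $\mu_\sigma$, the sum is $\sin^2\theta\,(m_1^2+m_2^2)(m_2-m_1)^2$. Take $\sin^2\theta=0.3$, $m_1=10^{-3}\,$eV and $m_2^2-m_1^2=8\times10^{-5}\,{\rm eV}^2$, as in Ref.\cite{CCV}. Then $\lambda_0\simeq-1.0\times10^{-47}\,{\rm GeV}^4\,\langle a^{-2}\rangle$. The scale found in Ref.\cite{CCV} thus appears without any choice of cut-off, but with the sign of ordinary matter, and it is diluted by the expansion.

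We remark that Eq.(\ref{main1}) is stable under a change of the mass vacuum. Suppose that in the initial states ${\bf e}_i(t_0)$ and ${\bf e}_\sigma$ are replaced by unit vectors ${\bf v}_i$ and ${\bf v}_\sigma$, at distance at most $\kappa|{\bf d}|$ from them, with $\kappa\leq1$. Then $|{\bf d}|$ grows at most by a factor $1+2\kappa$, and $Z(t_0)=\frac12(|{\bf e}_i-{\bf v}_\sigma|^2-|{\bf e}_i-{\bf v}_i|^2)$ changes by a fraction at most $3\kappa$. So Eq.(\ref{main1}) holds with $(1+2\kappa)\epsilon+3\kappa$ in place of $\epsilon$. The first order adiabatic vacuum is tilted by $g(t_0)\leq H(t_0)k/2\omega_i^2$, which for the standard $\mu_\sigma$ gives $\kappa\leq\epsilon/8$.

Nor can another definition of the flavor vacuum produce the dark energy. Take {\it any} homogeneous and isotropic state of the free fields which agrees with the mass vacuum for $k>K$. The eigenvalues of $\Gamma_i$ lie in $[0,1]$, so its traceless part at $t_0$, averaged over helicity, is $-{\bf s}_i\cdot\boldsymbol{\tau}/2$ with $|{\bf s}_i|\leq1$. There is now one vector for each mass, with ${\bf d}(t_0)={\bf e}_i(t_0)-{\bf s}_i$, and it satisfies $|{\bf d}|^2\leq2Z(t_0)$. Define $\rho_{gas}$ with $n_i=Z(t_0)/2$. Eq.(\ref{ZV}), the second entry of Eq.(\ref{Vg}) and the Cauchy-Schwarz inequality give, for the density $\rho$ in excess of the mass vacuum,
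\be\label{any}
|\rho-\rho_{gas}|\leq\sqrt{\rho_{gas}\,\rho_*}\,,\qquad
\rho_{gas}\leq\frac{\rho(t_0)}{a^3}\,,\qquad
\rho_*=\frac{8{\cal H}^2}{\pi^2a^2}\sum_im_i^2\,{\rm arsinh}\frac{K}{m_ia}\,.
\ee
Let $t_0$ correspond to redshift one, let $K$ be the Planck mass, and use the laboratory limit $m_i\lesssim0.45\,$eV \cite{KATRIN}. Then $\rho_*<10^{-63}\,{\rm eV}^4$, more than fifty orders of magnitude below the observed dark energy density. A state which had the observed density at redshift one retains at most about one eighth of it today.

Finally we consider the relation with dark matter, a question raised in Ref.\cite{CCV}. Eq.(\ref{main1}) allows a phase space argument of the Tremaine-Gunn type \cite{TG}. Let $q=k/a$ and $I_i=\int dq\,q\,n_i$. Since $0\leq n_i\leq1$, the integral $\int dq\,q^3n_i$ at fixed $I_i$ is smallest for a step function, for which it equals $I_i^2$. Each species of the gas therefore has $\rho_i\geq2I_i^2/\pi^2$ and $\rho_i-3p_i\leq2m_i^2I_i/\pi^2$. Summing with the Cauchy-Schwarz inequality, we find
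\be\label{TG}
1-3w_{gas}\leq\left(\frac{2\sum_im_i^4}{\pi^2\rho_{gas}}\right)^{1/2}.
\ee
At matter-radiation equality the cold dark matter density is about $0.38\,{\rm eV}^4$ \cite{Planck}. A condensate with this density and $m_i\lesssim0.45\,$eV has $w_{gas}>0.24$, for any cut-off. It is then relativistic, and it cannot be the cold dark matter.

\section{Conclusions}

In a flat expanding universe, the neutrino mixing condensate has the energy density of a free gas, up to a relative error which does not depend on the cut-off. For a large cut-off it evolves from radiation to hot dark matter. Its divergences scale only as $a^{-4}$ and $a^{-2}$. The quantity $\lambda$ which measures its dark energy content is finite without a cut-off, is given by Eq.(\ref{main2}), and tends to zero. Of the two regimes proposed in Ref.\cite{CCV}, the early one is thus established and the late one is excluded.

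These results concern free fields in homogeneous states. They do not cover condensates sustained by new interactions or inhomogeneous configurations, and they leave the energy of the mass vacuum itself undetermined.

\end{document}
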